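\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{problem}{Inverse Problem}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\wt}{\widetilde}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\step}[1]{\medskip\noindent\underline{Step #1}\quad}

\begin{document}
\title[Inverse Spectral Problems without Eigenvalues]
{Inverse Spectral Problems without Eigenvalues for Schr\"odinger Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We recover a Schr\"odinger potential from norming constants when no eigenvalue is given. On a finite interval, two sequences of norming constants determine an $L^1$-potential up to an additive constant. The sequences may come from two boundary conditions or from the two endpoints. We also prove a Hochstadt-Lieberman theorem with norming constants in place of the spectrum. On the half-line with non-Dirichlet boundary conditions, and for abstract rank one perturbations, two spectral functions known only up to a common increasing change of the energy variable determine the operator up to a constant, whatever its spectral type.
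\end{abstract}
\maketitle

\section{\bf Introduction}

Our main object is the Schr\"odinger equation
\begin{equation}\label{eq}
 -u''+qu=zu
\end{equation}
on $(0,\pi)$, where $q\in L^1(0,\pi)$ is real, together with the boundary conditions
\begin{align}
 &u(0)\cos\alpha-u'(0)\sin\alpha=0,\label{bc0}\\
 &u(\pi)\cos\beta+u'(\pi)\sin\beta=0.\label{bcpi}
\end{align}
The classical spectral data of this problem are of two kinds. The eigenvalues locate the atoms of the spectral measure. The norming constants give the masses of these atoms, or equivalently the sizes of the normalized eigenfunctions at an endpoint.

Borg \cite{BOR} and Levinson \cite{LVS} proved that data of the first kind are enough: two spectra determine $q$. Marchenko \cite{MAR} proved that one sequence of each kind is enough.

Hochstadt and Lieberman \cite{HL} showed that a single spectrum suffices when $q$ is given on half of the interval. Gesztesy and Simon \cite{GS} and Horv\'ath \cite{HOR} developed this into a general theory of how eigenvalues can be traded for information on $q$.

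Norming constants were brought into that theory by Wei and Xu \cite{WX} and by Horv\'ath and S\'af\'ar \cite{HS}. Hatino\u{g}lu \cite{HAT} showed that they can replace an arbitrary part of the second spectrum in Borg's theorem.

In all of these results a norming constant is used only together with the eigenvalue it belongs to. The standard proofs depend on this, because they produce an entire function with zeros at the common eigenvalues of two operators. McLaughlin's theorem \cite{MCL} needs no eigenvalues, but it uses the zeros of eigenfunctions inside the interval. One case of the Borg-Marchenko problem is therefore left.

\begin{problem}
Do two sequences of norming constants determine the potential, if none of the eigenvalues is known?
\end{problem}

Adding a constant to $q$ does not change the eigenfunctions, so uniqueness can hold only up to such a constant. We know of no earlier uniqueness theorem for these data, and we have not found the question posed in print.

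We show that the answer is yes. Theorem \ref{main} treats two boundary conditions at the endpoint where the eigenfunctions are measured, and Theorem \ref{far} treats two conditions at the opposite endpoint. Theorem \ref{ends} uses a single operator, measured at both endpoints. These three theorems hold for all real $L^1$-potentials and all separated boundary conditions.

Theorem \ref{main} follows from a rigidity property of Herglotz functions that does not require discrete spectrum. The same property gives uniqueness theorems on the half-line (Theorem \ref{half}) and for all rank one perturbations with a cyclic vector (Theorem \ref{rank}). Finally, Theorem \ref{mixed} replaces the spectrum by the norming constants in the Hochstadt-Lieberman theorem. Theorem \ref{half} does not cover the Dirichlet condition, and Theorem \ref{mixed} does not cover the case $\alpha=0$, $\beta\neq0$.

The contents of the remaining sections are listed below.
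\begin{itemize}
 \item Section 2 fixes notation and collects facts from direct spectral theory.
 \item Section 3 states the earlier theorems closest to ours.
 \item Section 4.1 proves the rigidity theorem for Herglotz functions.
 \item Section 4.2 applies it to the finite interval, the half-line and rank one perturbations.
 \item Section 4.3 recovers the zeros of an entire function from the values of its derivative at them, and deduces Theorems \ref{ends} and \ref{far}.
 \item Section 4.4 treats a potential known on half of the interval.
 \item Appendix A contains the facts from function theory that we use.
\end{itemize}

\section{\bf Preliminaries}

Unless another source is named, the facts in this section can be found in \cite[Chapter 1]{FY} or \cite[Chapter 9]{TES}. All potentials are real. The parameters $\alpha,\beta\in[0,\pi)$ are always regarded as known. A tilde marks the objects attached to a second potential $\wt q$.

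\subsection{\bf Eigenvalues and norming constants}

Put $j_\alpha=0$ if $\alpha=0$ and $j_\alpha=1$ otherwise, and define $j_\beta$ in the same way. The eigenvalues $a_n=a_n(\alpha,\beta)$, $n\in\N=\{1,2,\dots\}$, of (\ref{eq})--(\ref{bcpi}) are simple, and we number them in increasing order. They satisfy
\begin{equation}\label{asy}
 a_n=\Big(n-\frac{j_\alpha+j_\beta}{2}\Big)^2+\frac1\pi\int_0^\pi q(x)\,dx+c_{\alpha,\beta}+o(1),
\end{equation}
where $c_{\alpha,\beta}$ does not depend on $q$. If $\alpha_1<\alpha_2$, then
\begin{equation}\label{inter}
 a_n(\alpha_2,\beta)<a_n(\alpha_1,\beta)<a_{n+1}(\alpha_2,\beta).
\end{equation}
The same interlacing holds for $\beta_1<\beta_2$ when $\alpha$ is fixed.

Let $\psi_z$ and $u_z$ be the solutions of (\ref{eq}) with
\[
 \psi_z(0)=\sin\alpha,\quad \psi_z'(0)=\cos\alpha,\qquad u_z(\pi)=\sin\beta,\quad u_z'(\pi)=-\cos\beta .
\]
The squared $L^2$-norms of $\psi_{a_n}$ and $u_{a_n}$ are the left and right norming constants. It is more convenient to work with their reciprocals.

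\begin{definition}
Let $\varphi_n$ be a real eigenfunction for $a_n(\alpha,\beta)$ of norm one. The left and right masses are
\begin{align*}
 \gamma_n(\alpha,\beta)&:=\varphi_n(0)^2+\varphi_n'(0)^2=\|\psi_{a_n}\|^{-2},\\
 \gamma_n^*(\alpha,\beta)&:=\varphi_n(\pi)^2+\varphi_n'(\pi)^2=\|u_{a_n}\|^{-2}.
\end{align*}
\end{definition}

\begin{example}\label{free}
Every constant potential has $\gamma_n(0,0)=\gamma_n^*(0,0)=2n^2/\pi$ and $\gamma_n(\pi/2,0)=2/\pi$.
\end{example}

The characteristic function
\[
 \Delta(z)=\Delta_{\alpha,\beta}(z):=u_z(0)\cos\alpha-u_z'(0)\sin\alpha
\]
is real entire of order $1/2$. Its zeros are the $a_n$, and they are simple. Hence $\Delta(z)=\Delta(0)\prod_n(1-z/a_n)$ if $a_1>0$. We have $\Delta'(z)=-\int_0^\pi\psi_zu_z\,dx$, and $u_{a_n}$ is a multiple of $\psi_{a_n}$. Therefore
\begin{equation}\label{prod}
 \gamma_n\gamma_n^*=\Delta'(a_n)^{-2}.
\end{equation}

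Write $z=k^2$ with $\Im k\geq0$. For $|k|\geq 1$,
\begin{equation}\label{ubound}
 |u_z(x)|\leq C|k|^{j_\beta-1}e^{(\pi-x)\Im k}.
\end{equation}
If $|z|$ is large and $z$ lies on the negative axis or on one of the circles $|z|=R_l:=(l+1/4)^2$, $l\in\N$, then
\begin{equation}\label{Dbound}
 |\Delta(z)|\asymp|k|^{j_\alpha+j_\beta-1}e^{\pi\Im k}.
\end{equation}

\subsection{\bf Weyl functions and spectral measures}

We also consider (\ref{eq}), (\ref{bc0}) on the half-line. There we assume that $q\in L^1(0,R)$ for every $R$ and that $q$ is in the limit point case at infinity. The symbol $u_z$ then denotes a nonzero square integrable solution.

\begin{definition}
In both settings the Weyl function is
\[
 m_\alpha(z):=\frac{u_z(0)\sin\alpha+u_z'(0)\cos\alpha}{u_z(0)\cos\alpha-u_z'(0)\sin\alpha}.
\]
It is a Herglotz function without linear term (see Appendix A), and its measure $\mu_\alpha$ is the spectral measure.
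\end{definition}

On the finite interval we also write $m_{\alpha,\beta}$ and $\mu_{\alpha,\beta}$, and we have $\mu_{\alpha,\beta}=\sum_n\gamma_n\delta_{a_n}$. In both settings, as $z=iy$ and $y\to+\infty$,
\begin{equation}\label{masy}
 m_0(z)=i\sqrt z+o(1),\qquad m_\alpha(z)=-\cot\alpha+\frac{i+o(1)}{\sqrt z\,\sin^2\alpha}\quad(\alpha\neq0);
\end{equation}
see \cite{ATK}. Two identities follow directly from the definition. With $\theta=\alpha_2-\alpha_1$,
\begin{equation}\label{rot}
 (m_{\alpha_1}\sin\theta-\cos\theta)(m_{\alpha_2}\sin\theta+\cos\theta)=-1 .
\end{equation}
For two problems on $(0,\pi)$ with the same $\alpha$, but possibly different $q$ or $\beta$,
\begin{equation}\label{diff}
 m(z)-\wt m(z)=\frac{u_z'(0)\wt u_z(0)-u_z(0)\wt u_z'(0)}{\Delta(z)\wt\Delta(z)}.
\end{equation}

On the half-line the following theorem takes the place of (\ref{asy}).

\begin{theorem}[{Levitan \cite{LEV}, Marchenko \cite{MAR2}, \cite[Section 2.4]{MAR}}]\label{LM}
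Let $\alpha\in(0,\pi)$. The spectral function $\rho_\alpha(t):=\mu_\alpha((-\infty,t])$ of the half-line problem satisfies, as $t\to+\infty$,
\[
 \rho_\alpha(t)\sin^2\alpha=\frac2\pi\sqrt t-\cot\alpha+o(1),\qquad \rho_\alpha(-t)=O(e^{-\sqrt t}).
\]
\end{theorem}

\section{\bf Inverse spectral theory with known eigenvalues}

\subsection{\bf The classical theorems}

Of the next three theorems, our proofs use only the first. The other two are the statements whose counterparts we prove.

\begin{theorem}[{Marchenko \cite{MAR}, \cite[Section 9.4]{TES}}]\label{Mar}
On the finite interval or on the half-line, two potentials with the same boundary conditions and the same spectral measure agree almost everywhere.
\end{theorem}

\begin{theorem}[Borg \cite{BOR}, Levinson \cite{LVS}]
If $\alpha_1\neq\alpha_2$, the sequences $\{a_n(\alpha_1,\beta)\}$ and $\{a_n(\alpha_2,\beta)\}$ determine $q\in L^1(0,\pi)$.
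\end{theorem}

\begin{theorem}[Hochstadt, Lieberman \cite{HL}]
The sequence $\{a_n(\alpha,\beta)\}$ and the restriction of $q\in L^1(0,\pi)$ to $(0,\pi/2)$ determine $q$.
\end{theorem}

\subsection{\bf Later results with norming constants}

Wei and Xu \cite{WX} combine a known part of $q$ with either a full spectrum and some norming constants, or a set of pairs $(a_n,\gamma_n)$. Horv\'ath and S\'af\'ar \cite{HS} take eigenvalues from many boundary conditions, with norming constants for some of them, and reduce uniqueness to the completeness of a system of cosines. Ashrafyan \cite{ASH} considers both left and right norming constants, for operators with a common spectrum. Korotyaev's recent comparison of spectral maps for the impedance equation \cite{KOR} likewise pairs norming constants with their spectrum. The following result interpolates between the theorems of Borg and Marchenko.

\begin{theorem}[{Hatino\u{g}lu \cite[Theorem 4.2]{HAT}}]
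For every $A\subset\N$, a potential $q\in L^1(0,\pi)$ is determined by all the $a_n(0,0)$, the masses $\gamma_n(0,0)$ with $n\in A$, and the $a_n(\pi/2,0)$ with $n\notin A$.
\end{theorem}

Here one spectrum can be given up, but the other must be known in full. In Section 4 both are unknown.

\section{\bf Inverse spectral problems without eigenvalues}

\subsection{\bf A rigidity theorem for Herglotz functions}

We call a Herglotz function $M$ \emph{admissible} if neither $M$ nor $-1/M$ has a linear term. The measures of these two functions are denoted by $\mu$ and $\nu$, and both are nonzero. For non-real $z$ put $r_z(t):=(t-z)^{-1}$. The Herglotz representation gives
\begin{equation}\label{gram}
 \int r_zr_\zeta\,d\mu=\frac{M(z)-M(\zeta)}{z-\zeta}=M(z)M(\zeta)\int r_zr_\zeta\,d\nu ,
\end{equation}
where the quotient means $M'(z)$ if $\zeta=z$.

The operator in the next lemma is familiar from the theory of rank one perturbations; see Clark \cite{CLA} and Liaw and Treil \cite{LT}. We prove the version we need.

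\begin{lemma}\label{Vlem}
Let $M$ be admissible. There is a unitary operator $V:L^2(\mu)\to L^2(\nu)$ with $Vr_z=M(z)r_z$ for all non-real $z$. It commutes with complex conjugation. If $f\in L^2(\mu)$ and $g\in L^2(\nu)$ vanish outside disjoint compact sets, then
\begin{equation}\label{Vker}
 \langle Vf,g\rangle_\nu=\iint\frac{f(t)\overline{g(s)}}{s-t}\,d\mu(t)\,d\nu(s).
\end{equation}
\end{lemma}

\begin{proof}
By (\ref{gram}), $V$ is well defined and isometric on the span of the $r_z$. This span is dense in both spaces, so $V$ extends to a unitary operator. It commutes with conjugation because $M(\bar z)=\overline{M(z)}$.

Let $f=r_\zeta$ with $\zeta\neq z$. From $r_zr_\zeta=(r_z-r_\zeta)/(z-\zeta)$ and (\ref{gram}) we obtain
\[
 V(r_zf)-r_zVf=r_z\int r_zf\,d\mu .
\]
By continuity this holds for all $f\in L^2(\mu)$. Since $r_z(s)r_z(t)=(r_z(t)-r_z(s))/(s-t)$, every linear combination $p$ of the $r_z$ satisfies
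\[
 \langle V(pf),g\rangle_\nu-\langle Vf,\bar pg\rangle_\nu=\iint\frac{p(t)-p(s)}{s-t}f(t)\overline{g(s)}\,d\mu(t)\,d\nu(s).
\]
Such functions $p$ are dense in $C_0(\R)$. Let $p$ tend uniformly to $1$ on the compact set carrying $f$ and to $0$ on the one carrying $g$. This gives (\ref{Vker}).
\end{proof}

We now show that the two measures of $M$ cannot be deformed together, unless the deformation is large at infinity. We write $T_*\mu$ for the image of $\mu$ under a map $T$.

\begin{theorem}\label{rigid}
Let $M$ and $\wt M$ be admissible. Let $T$ be an increasing homeomorphism of $\R$ with $\wt\mu=T_*\mu$ and $\wt\nu=T_*\nu$. For $y>0$ put $r=r_{iy}$, $\wt r=r\circ T$ and
\[
 \delta(y):=\Big|\frac{\wt M(iy)}{M(iy)}-1\Big|+\frac{\|r-\wt r\|_\mu}{\|r\|_\mu}+\frac{\|r-\wt r\|_\nu}{\|r\|_\nu}.
\]
Assume that
\begin{equation}\label{H}
 \lim_{y\to+\infty}y\,\delta(y)\,\frac{\Im M(iy)}{|M(iy)|}=0 .
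\end{equation}
Then there is $c\in\R$ such that $T(t)=t+c$ for $(\mu+\nu)$-almost every $t$.
\end{theorem}

\begin{proof}
Put $v(t):=T(t)-t$. The proof has four steps.

\underline{Step 1:} Construct a bounded operator $K$ whose kernel has the sign of $v(s)-v(t)$.

\underline{Step 2:} Express through $K$ a positive integral over the pairs separated by a level of $v$.

\underline{Step 3:} Estimate this integral by $\delta(y)$.

\underline{Step 4:} Let $y$ tend to infinity.

\step1
Composition with $T$ identifies $L^2(\wt\mu)$ with $L^2(\mu)$ and $L^2(\wt\nu)$ with $L^2(\nu)$. So Lemma \ref{Vlem}, applied to $\wt M$, gives a unitary operator $\wt V:L^2(\mu)\to L^2(\nu)$ with $\wt V\wt r=\wt M(iy)\wt r$. It satisfies (\ref{Vker}) with $T(s)-T(t)$ in place of $s-t$. Hence $K:=V-\wt V$ has, in the same sense, the kernel
\begin{equation}\label{ker}
 \mathcal K(s,t)=\frac1{s-t}-\frac1{T(s)-T(t)}=\frac{v(s)-v(t)}{(s-t)(T(s)-T(t))}.
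\end{equation}
The last denominator is positive for $s\neq t$, because $T$ is increasing.

\step2
Fix $b\in\R$, and let $E=\{v>b\}$ and $F=\{v\leq b\}$. Put
\[
 \chi(t):=y\Im r(t)=\frac{y^2}{t^2+y^2}
\]
and
\[
 J(y):=\iint_{(E\times F)\cup(F\times E)}|\mathcal K(s,t)|\,\chi(s)\chi(t)\,d\mu(t)\,d\nu(s).
\]
The set $E$ is open and $F$ is closed, so they are increasing unions of compact sets $E_n$ and $F_n$. The kernel formula applies to the functions $1_{E_n}\chi$ and $1_{F_n}\chi$, in either order. The kernel is positive for $(s,t)\in E\times F$ and negative for $(s,t)\in F\times E$. We let $n\to\infty$, using monotone convergence and the boundedness of $K$, and find
\begin{align*}
 J(y)&=\langle K(1_F\chi),1_E\chi\rangle_\nu-\langle K(1_E\chi),1_F\chi\rangle_\nu\\
 &=\langle K\chi,1_E\chi\rangle_\nu-\langle1_E\chi,K^*\chi\rangle_\mu .
\end{align*}
In the second line we added and subtracted $\langle K(1_E\chi),1_E\chi\rangle_\nu$. Both $K$ and $K^*$ commute with conjugation, so
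\begin{equation}\label{Jest}
 J(y)\leq y^2\big(\|Kr\|_\nu\|r\|_\nu+\|r\|_\mu\|K^*r\|_\mu\big).
\end{equation}

\step3
In this step $M$ and $\wt M$ are evaluated at $iy$. By (\ref{gram}),
\begin{equation}\label{norms}
 \|r\|_\mu^2=\frac{\Im M}{y},\qquad \|r\|_\mu=|M|\,\|r\|_\nu,\qquad y^2\|r\|_\mu\|r\|_\nu=y\,\frac{\Im M}{|M|}.
\end{equation}
The last quantity is positive and nondecreasing in $y$, since $y|r(t)|$ is. So (\ref{H}) implies $\delta(y)\leq1/2$ for large $y$, and then $|M|/2\leq|\wt M|\leq2|M|$. We have
\begin{align*}
 Kr&=(M-\wt M)\,r+\wt M\,(r-\wt r)-\wt V(r-\wt r),\\
 K^*r&=(M^{-1}-\wt M^{-1})\,r+\wt M^{-1}(r-\wt r)-\wt V^*(r-\wt r).
\end{align*}
As $\wt V$ is unitary, (\ref{norms}) gives $\|Kr\|_\nu\leq2\delta(y)\|r\|_\mu$ and $\|K^*r\|_\mu\leq2\delta(y)\|r\|_\nu$. Inserting these bounds in (\ref{Jest}), we obtain
\[
 J(y)\leq4y\,\delta(y)\,\frac{\Im M}{|M|}.
\]

\step4
The function $J$ is nonnegative and nondecreasing, and by (\ref{H}) it tends to zero. So it vanishes identically. Its integrand is strictly positive, hence $(E\times F)\cup(F\times E)$ is a null set for $\nu\times\mu$. Letting $b$ run through the rationals, we get $v(s)=v(t)$ for $(\nu\times\mu)$-almost every $(s,t)$. Both measures are nonzero, so Fubini's theorem shows that $v$ equals one and the same constant $\mu$-almost everywhere and $\nu$-almost everywhere.
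\end{proof}

\begin{remark}
For meromorphic $M$, the kernel (\ref{ker}) appears when one subtracts the equations $M(s)=0$ and $\wt M(T(s))=0$, written as partial fractions with common residues. Such a subtraction is used in \cite[proof of Theorem 4.2]{HAT} for functions whose poles also coincide.
\end{remark}

\subsection{\bf The main result and its versions for arbitrary spectrum}

Let $\alpha_1<\alpha_2$ and $\theta=\alpha_2-\alpha_1\in(0,\pi)$. By (\ref{rot}), the function
\begin{equation}\label{Mdef}
 M:=m_{\alpha_1}\sin\theta-\cos\theta
\end{equation}
is admissible, with $\mu=\mu_{\alpha_1}\sin\theta$ and $\nu=\mu_{\alpha_2}\sin\theta$.

\begin{theorem}\label{main}
Let $q\in L^1(0,\pi)$ and $\alpha_1,\alpha_2,\beta\in[0,\pi)$ with $\alpha_1\neq\alpha_2$. Then $\{\gamma_n(\alpha_1,\beta)\}_{n\in\N}$ and $\{\gamma_n(\alpha_2,\beta)\}_{n\in\N}$ determine $q$ up to an additive constant.
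\end{theorem}

\begin{proof}
Let $\alpha_1<\alpha_2$, and let $\wt q$ have the same masses as $q$. After adding a constant to $\wt q$ we may assume that $\int_0^\pi q=\int_0^\pi\wt q$. Define $M$ and $\wt M$ by (\ref{Mdef}).

By (\ref{inter}), the two spectra of $q$ are interlaced in the same order as those of $\wt q$. Hence there is an increasing homeomorphism $T$ of $\R$ with
\[
 T(a_n(\alpha_i,\beta))=\wt a_n(\alpha_i,\beta),\qquad n\in\N,\quad i=1,2.
\]
We take $T$ affine between consecutive eigenvalues, with slope one to the left of the lowest. Equality of the masses means that $\wt\mu=T_*\mu$ and $\wt\nu=T_*\nu$. By (\ref{asy}), the function $v(t)=T(t)-t$ is bounded and tends to zero as $t\to+\infty$.

For $y\geq2\sup|v|$ we have $|\wt r|\leq2|r|$, and so
\[
 |r-\wt r|=|v\,r\,\wt r|\leq2|v||r|^2\leq\frac2y\,|v||r| .
\]
By (\ref{masy}) and (\ref{norms}), $y^2\|r\|_\mu^2\to\infty$. Hence the probability measure $|r|^2d\mu/\|r\|_\mu^2$ gives each bounded set a mass that tends to zero. It follows that
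\begin{equation}\label{small}
 \|r-\wt r\|_\mu=o\big(\|r\|_\mu/y\big),\qquad \int|r-\wt r|\,d\mu=o\big(\|r\|_\mu^2\big).
\end{equation}
The same argument applies to $\nu$.

Since $v$ is bounded, the Herglotz representations give
\[
 M(iy)-\wt M(iy)=C+\int(r-\wt r)\,d\mu
\]
with a constant $C$. By (\ref{small}) and (\ref{norms}) the integral is $o(|M(iy)|/y)$, and in particular it tends to zero. The left side tends to zero by (\ref{masy}). So $C=0$.

Altogether $\delta(y)=o(1/y)$, which implies (\ref{H}). By Theorem \ref{rigid}, $v$ is constant on the two spectra, and the constant is zero because $v(t)\to0$. Thus $\wt\mu_{\alpha_1,\beta}=\mu_{\alpha_1,\beta}$, and $\wt q=q$ by Theorem \ref{Mar}.
\end{proof}

For a general spectrum, to forget the eigenvalues means to know the spectral functions only up to a change of the energy variable.

\begin{theorem}\label{half}
Let $q$ and $\wt q$ be half-line potentials as in Section 2.2, and let $\alpha_1,\alpha_2\in(0,\pi)$ be distinct. Suppose that an increasing homeomorphism $T$ of $\R$ satisfies
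\[
 \wt\rho_{\alpha_1}\circ T=\rho_{\alpha_1},\qquad \wt\rho_{\alpha_2}\circ T=\rho_{\alpha_2}.
\]
Then $\wt q-q$ is constant.
\end{theorem}

\begin{proof}
Let $\alpha_1<\alpha_2$ and define $M$, $\wt M$ by (\ref{Mdef}). The hypothesis says that $\wt\mu=T_*\mu$ and $\wt\nu=T_*\nu$. By (\ref{masy}),
\[
 M(iy)\to-\frac{\sin\alpha_2}{\sin\alpha_1}\neq0,\quad \Im M(iy)\asymp y^{-1/2},\quad M(iy)-\wt M(iy)=o(y^{-1/2}).
\]
Thus $\|r\|_\mu\asymp\|r\|_\nu\asymp y^{-3/4}$. To verify (\ref{H}) it remains to show that the last two terms of $\delta(y)$ are $o(y^{-1/2})$.

The first formula of Theorem \ref{LM} gives $\sqrt{T(t)}-\sqrt t\to0$. So $v(t)=T(t)-t$ is $o(\sqrt t)$ as $t\to+\infty$. Given $\varepsilon\in(0,1)$, choose $t_0>0$ with $|v(t)|\leq\varepsilon\sqrt t$ for $t\geq t_0$. For such $t$ and for $y\geq2$,
\[
 |v(t)r(t)|\leq\varepsilon\Big(\frac{t}{t^2+y^2}\Big)^{1/2}\leq\frac{\varepsilon}{\sqrt{2y}}\leq\frac12 .
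\]
Since $\wt r=r/(1+vr)$, it follows that $|r-\wt r|\leq2\varepsilon y^{-1/2}|r|$ on $[t_0,\infty)$.

On $(-\infty,t_0)$ we use $|r-\wt r|\leq|v|/y^2$. The second formula of Theorem \ref{LM}, applied to both potentials, shows that $t$ and $T(t)$ are square integrable there with respect to $\mu+\nu$. So this part contributes $O(y^{-5/4})$ to $\delta(y)$.

As $\varepsilon$ is arbitrary, (\ref{H}) holds. By Theorem \ref{rigid}, $\wt\mu_{\alpha_1}$ is the translate of $\mu_{\alpha_1}$ by some $c\in\R$. This translate is the spectral measure of $q+c$, so $\wt q=q+c$ by Theorem \ref{Mar}.
\end{proof}

\begin{remark}
If the spectra are discrete and bounded below, for instance if $q(x)\to+\infty$, then (\ref{inter}) holds on the half-line too, and $T$ can be constructed as in the proof of Theorem \ref{main}. Within this class, the norming constants for two non-Dirichlet conditions determine $q$ up to a constant. No asymptotic formula for the eigenvalues is required.
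\end{remark}

The next theorem applies in particular to finite and semi-infinite self-adjoint Jacobi matrices, with $e$ the first coordinate vector.

\begin{theorem}\label{rank}
Let $A$ be a self-adjoint operator with a cyclic unit vector $e$, and let $h>0$. Denote by $\sigma_0$ and $\sigma_h$ the spectral measures of $e$ for $A$ and $A+h\langle\cdot,e\rangle e$. Let $(\wt A,\wt e)$ be a second such pair, with the same $h$. If $\wt\sigma_0=T_*\sigma_0$ and $\wt\sigma_h=T_*\sigma_h$ for an increasing homeomorphism $T$ of $\R$, then $(\wt A,\wt e)$ is unitarily equivalent to $(A+c,e)$ for some $c\in\R$.
\end{theorem}

\begin{proof}
Put $M(z)=1+h\int r_z\,d\sigma_0$. The resolvent identity gives $-1/M(z)=-1+h\int r_z\,d\sigma_h$. So $M$ is admissible, with $\mu=h\sigma_0$ and $\nu=h\sigma_h$. As $y\to+\infty$, both $M(iy)$ and $\wt M(iy)$ tend to $1$, and $y\Im M(iy)\to h$. The functions $yr$ and $y\wt r$ are bounded by $1$ and tend to $i$ pointwise. By dominated convergence $\delta(y)\to0$, so (\ref{H}) holds. Hence $\wt\sigma_0$ is a translate of $\sigma_0$, and the spectral theorem finishes the proof.
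\end{proof}

\begin{remark}
For matrices, write $\sigma_0=\sum p_i\delta_{t_i}$ and $\sigma_h=\sum p_j'\delta_{s_j}$. The equations $M(s_j)=0$ and $1/M(t_i)=0$ say that the eigenvalues form a critical point of
\[
 h\sum_{i,j}p_ip_j'\log|t_i-s_j|+\sum_ip_it_i-\sum_jp_j's_j .
\]
On interlacing configurations this function is strictly concave modulo translations. So in finite dimensions Theorem \ref{rank} is a uniqueness statement for an electrostatic equilibrium in the manner of Stieltjes. Semmler and Wegert \cite{SW} use equilibria of this type for Blaschke products with prescribed critical points.
\end{remark}

\subsection{\bf Data involving both endpoints}

By (\ref{prod}), the left and right masses give the size of $\Delta'$ at the unknown zeros of $\Delta$. We show that this information locates the zeros.

For polynomials, the next lemma can be derived from the classification of the vector fields $\dot z=f(z)$ by Douady, Estrada and Sentenac; see \cite{BD}. That theory uses the coordinate $\int dz/f$, as we do. Our conformal map is an analogue of the comb maps of MacLane and Vinberg, which describe real entire functions by their critical values; see \cite{EY}. Step 1 below is close to a closure property of generalized gamma convolutions in \cite[Chapter 6]{BON}.

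\begin{lemma}\label{LP}
Let $f(z)=C\prod_{n\in\N}(1-z/x_n)$, where $C\in\R\setminus\{0\}$, $0<x_1<x_2<\cdots$ and $\sum1/x_n<\infty$. Let $\wt f$ be another function of this form, with zeros $\wt x_n$. If
\[
 |f'(x_n)|=|\wt f'(\wt x_n)|\qquad\text{for all }n\in\N,
\]
then $\wt x_n=px_n+c$ for some $p>0$ and $c\in\R$.
\end{lemma}

\begin{proof}
We may assume that $C,\wt C>0$. Then $f'(x_n)=\wt f'(\wt x_n)$, since both have the sign $(-1)^n$. We construct from $f$ a conformal map of $\C_+$ whose image depends only on these numbers.

\step1
Let $f_N$ be the $N$th partial product of $f$, and let $D=\C\setminus[x_1,\infty)$. For $z\in D$ and $N\geq2$ put
\[
 F(z):=\int_0^\infty\frac{dt}{f(z-t)},\qquad F_N(z):=\int_0^\infty\frac{dt}{f_N(z-t)}.
\]
Fix $X>0$. If $\Re w\leq X<x_n$, then $|1-w/x_n|\geq1-X/x_n$, and the product of these lower bounds is positive. Hence $|f(w)|\geq c_X|w|^2$ for $\Re w\leq X$ and $|w|$ large. The same bound holds for $f_N$, uniformly in large $N$. It follows that $F$ is analytic in $D$, that $F'=1/f$, that $F_N\to F$ in $D$, and that
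\begin{equation}\label{Fzero}
 F(z)\to0\quad\text{as }z\to\infty\text{ with }\Re z\leq X .
\end{equation}

For $z<x_1$, the formula $(1+w)^{-1}=\int_0^\infty e^{-\xi(1+w)}d\xi$ gives
\[
 f_N(z)F_N(z)=\int_0^\infty\prod_{n=1}^N\Big(1+\frac t{x_n-z}\Big)^{-1}dt
 =\int_{\R_+^N}\frac{e^{-\xi_1-\dots-\xi_N}}{\sum_{n=1}^N\xi_n/(x_n-z)}\,d\xi .
\]
The numbers $1/(x_n-z)$ all lie in $\C_\pm$ when $z\in\C_\pm$, and they all lie in the right half-plane when $\Re z<x_1$. So on each compact subset of $D$ the last denominator has modulus at least $c\sum\xi_n$. The last integral is therefore analytic in $D$, and the identity holds throughout $D$. Letting $N\to\infty$, we see that $\Im(fF)\leq0$ in $\C_+$ and $\Re(fF)\geq0$ for $\Re z<x_1$.

The function $fF$ is not constant. Otherwise $F'=1/f$ would make $f'/f$ constant, whereas $f$ has zeros. So both inequalities are strict, and $F$ has no zeros in $D$. Let $G=\log F$ be the branch that is real on $I_0:=(-\infty,x_1)$. Since $G'=1/(fF)$,
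\begin{equation}\label{Gprime}
 \Im G'>0\ \text{ in }\C_+,\qquad \Re G'>0\ \text{ for }\Re z<x_1 .
\end{equation}
By the first inequality, $G$ is univalent in $\C_+$ (Appendix A). Moreover $\Im G>0$ in $\C_+$, as we see by integrating (\ref{Gprime}) from a point of $I_0$, first upwards and then to the right.

\step2
We find the boundary values of $G$. Put
\[
 I_n=(x_n,x_{n+1}),\qquad S_n=\sum_{l=1}^n\frac1{f'(x_l)} .
\]
The function $F$ continues analytically from $\C_+$ across every $I_n$. Near $x_n$ it differs from $\log(z-x_n)/f'(x_n)$ by an analytic function. Hence $F$ maps $I_0$ onto $(0,\infty)$, and for $n\geq1$ it maps $I_n$ bijectively onto the whole line $\{\Im w=-\pi S_n\}$.

If $S_n=0$, then $F$ has a simple zero $x\in I_n$, and $G'(z)\sim1/(z-x)$ near $x$. This contradicts (\ref{Gprime}). So $S_n\neq0$, and $G$ extends continuously to $I_n$. By (\ref{Gprime}) the function $\Im G$ is nondecreasing on $I_n$, so it increases there by exactly $\pi$.

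As $z\to x_n$ in $\overline{\C}_+$, the real part of $F$ tends to $+\infty$ or to $-\infty$, while its imaginary part stays bounded. So $\Re G\to+\infty$, and $\Im G$ tends to a multiple of $\pi$. By induction this multiple is $(n-1)\pi$. Thus $G(I_0)=\Gamma_0:=\R$, and for $n\geq1$
\[
 G(I_n)=\Gamma_n:=\big\{\xi+i\eta:\ (n-1)\pi<\eta<n\pi,\ \ e^\xi|\sin\eta|=\pi|S_n|\big\}.
\]

\step3
We show that $G(z)\to\infty$ as $z\to\infty$ in $\C_+$. The harmonic function $\Im G$ is positive, and its boundary values are at least $n\pi$ on $(x_{n+1},\infty)$. So it dominates $n\pi$ times the harmonic measure of this half-line. In particular $\Im G(z)\geq n\pi/2$ for $\Re z\geq x_{n+1}$. In the region $\Re z\leq x_{n+1}$ we have $\Re G(z)\to-\infty$ as $z\to\infty$, by (\ref{Fzero}). Since $n$ is arbitrary, the claim follows.

\step4
By Steps 2 and 3, $G$ extends continuously to $\overline{\C}_+\cup\{\infty\}$, with the value $\infty$ exactly at the points $x_n$ and $\infty$. As $G$ is univalent, the boundary of $G(\C_+)$ in $\C$ is $\Gamma=\bigcup_{n\geq0}\Gamma_n$. Hence $G(\C_+)$ is a component of $\C\setminus\Gamma$. The components are the lower half-plane, the regions enclosed by the single curves $\Gamma_n$, $n\geq1$, and one further domain $\Omega$. Only $\Omega$ has all of $\Gamma$ as its boundary. So $G(\C_+)=\Omega$.

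The curves $\Gamma_n$ depend only on the numbers $f'(x_l)$. Therefore $\wt G(\C_+)=\Omega$ as well, and $\Phi=\wt G^{-1}\circ G$ is a M\"obius automorphism of $\C_+$. The identity $\wt G\circ\Phi=G$ extends to the boundary and gives $\Phi(I_n)=\wt I_n$ for all $n\geq0$. Comparing endpoints, we get $\Phi(x_n)=\wt x_n$ and $\Phi(\infty)=\infty$. Thus $\Phi(z)=pz+c$ with $p>0$ and $c\in\R$.
\end{proof}

\begin{theorem}\label{ends}
Let $q\in L^1(0,\pi)$ and $\alpha,\beta\in[0,\pi)$. Then $\{\gamma_n(\alpha,\beta)\}_{n\in\N}$ and $\{\gamma_n^*(\alpha,\beta)\}_{n\in\N}$ determine $q$ up to an additive constant.
\end{theorem}

\begin{proof}
Let $\wt q$ have the same masses. After adding constants we may assume that both spectra are positive. By (\ref{prod}), Lemma \ref{LP} applies to $\Delta$ and $\wt\Delta$, so $\wt a_n=pa_n+c$. By (\ref{asy}), $p=1$. Hence $\wt q$ and $q+c$ have the same spectral measure, and Theorem \ref{Mar} applies.
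\end{proof}

\begin{theorem}\label{far}
Let $q\in L^1(0,\pi)$ and $\alpha,\beta_1,\beta_2\in[0,\pi)$ with $\beta_1\neq\beta_2$. Then $\{\gamma_n(\alpha,\beta_1)\}_{n\in\N}$ and $\{\gamma_n(\alpha,\beta_2)\}_{n\in\N}$ determine $q$ up to an additive constant.
\end{theorem}

\begin{proof}
Let $\wt q$ have the same masses, and assume again that all the spectra are positive. Put $f=\Delta_{\alpha,\beta_1}\Delta_{\alpha,\beta_2}$. The zeros of $f$ are simple, and they come from the two spectra alternately, in an order that depends only on $\beta_1$ and $\beta_2$. For a single potential the Wronskian in (\ref{diff}) can be evaluated at $\pi$. This gives
\[
 m_{\alpha,\beta_1}-m_{\alpha,\beta_2}=\frac{\sin(\beta_1-\beta_2)}{f}.
\]
Taking residues, we find
\[
 |f'(a_n(\alpha,\beta_i))|=\frac{|\sin(\beta_1-\beta_2)|}{\gamma_n(\alpha,\beta_i)},\qquad i=1,2.
\]
So Lemma \ref{LP} applies to $f$ and $\wt f$, and we conclude as in Theorem \ref{ends}.
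\end{proof}

\begin{remark}
If $q(x)=q(\pi-x)$ and $\alpha=\beta$, then $\gamma_n=\gamma_n^*$. Among symmetric potentials, one sequence of norming constants therefore determines $q$ up to a constant. Also, by Example \ref{free}, if the normalized Dirichlet eigenfunctions of any $q\in L^1(0,\pi)$ satisfy $\varphi_n'(0)^2=\varphi_n'(\pi)^2=2n^2/\pi$ for all $n$, then $q$ is constant.
\end{remark}

\begin{remark}
In general one sequence is not enough, and no index can be dropped in Theorem \ref{ends}. To see this, let $\alpha=\beta=0$ and $\kappa_n=\frac12\log(\gamma_n^*/\gamma_n)$. By \cite{PT}, every increasing sequence with $a_n-n^2-c\in\ell^2$ for some $c$, together with every real sequence with $\sum n^2\kappa_n^2<\infty$, comes from exactly one $q\in L^2(0,\pi)$. Changing a single $\kappa_l$ gives a different potential with the same spectrum. By (\ref{prod}) it has the same $\gamma_n$ and $\gamma_n^*$ for all $n\neq l$.

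Next, lower $a_1$ and keep the other eigenvalues. Since $\Delta(z)=\pi\prod_n(a_n-z)/n^2$, the numbers $|\Delta'(a_n)|$ change by factors $1+O(n^{-2})$. As $\gamma_n=e^{-\kappa_n}/|\Delta'(a_n)|$, a change of order $n^{-2}$ in $\kappa_n$ restores every $\gamma_n$. The new spectrum is not a translate of the old one.
\end{remark}

\subsection{\bf A potential known on half of the interval}

As in \cite{GS}, the known half of the potential makes the difference of two Weyl functions exponentially small. When the masses agree, the difference of the spectral functions changes sign too rarely for this to happen. The argument is of Sturm-Hurwitz type; compare \cite{EN}.

\begin{theorem}\label{mixed}
Let $q\in L^1(0,\pi)$, and assume that $\alpha\neq0$ or $\alpha=\beta=0$. Then $q$ on $(0,\pi/2)$ and $\{\gamma_n(\alpha,\beta)\}_{n\in\N}$ determine $q$.
\end{theorem}

\begin{proof}
The assumption means that $j_\beta\leq j_\alpha$. Let $\wt q$ have the same data. Adding one constant to both potentials, we may assume that $a_1,\wt a_1>0$. Put
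\[
 g(t):=\sum_{a_n\leq t}\gamma_n-\sum_{\wt a_n\leq t}\gamma_n .
\]
By Theorem \ref{Mar} it is enough to prove that $g=0$ almost everywhere.

\step1
We estimate the Cauchy transform of $g$. The $n$th term of $g$ equals $\pm\gamma_n$ between $a_n$ and $\wt a_n$, and it vanishes elsewhere. The differences $a_n-\wt a_n$ are bounded and $\sum\gamma_n/a_n^2<\infty$, so $\int|g(t)|t^{-2}dt<\infty$. By (\ref{asy}), the circles $|z|=R_l$ miss the support of $g$ for large $l$. The Herglotz representations give
\[
 m(z)-\wt m(z)=\sum_n\gamma_n\Big(\frac1{a_n-z}-\frac1{\wt a_n-z}\Big)=\int\frac{g(t)\,dt}{(t-z)^2},
\]
where the additive constant vanishes by (\ref{masy}).

The numerator in (\ref{diff}) equals $\int_{\pi/2}^\pi(\wt q-q)u_z\wt u_z\,dx$. So wherever (\ref{Dbound}) holds, (\ref{ubound}) gives
\begin{equation}\label{msmall}
 |m(z)-\wt m(z)|\leq C|k|^{-2j_\alpha}e^{-\pi\Im k}\int_{\pi/2}^\pi|q-\wt q|\,e^{(\pi-2x)\Im k}\,dx .
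\end{equation}
The last integral is bounded, and it tends to zero as $\Im k\to\infty$. Define
\[
 \Psi(z):=C_0+\int g(t)\Big(\frac1{t-z}-\frac1t\Big)dt .
\]
Then $\Psi'=m-\wt m$, and we choose $C_0\in\R$ so that $\Psi(-\infty)=0$. Integration of (\ref{msmall}) along the negative axis gives
\begin{equation}\label{Psineg}
 \Psi(-\tau^2)=o\big(\tau^{1-2j_\alpha}e^{-\pi\tau}\big),\qquad\tau\to+\infty .
\end{equation}
We continue the integration from $-R_l$ along either half of the circle $|z|=R_l$. Since $\Im k$ decreases on the way,
\begin{equation}\label{Psicirc}
 |\Psi(z)|\leq CR_l\,e^{-\pi\Im k},\qquad|z|=R_l .
\end{equation}

\step2
We construct an entire function with the sign of $g$. Put $c_n=\min(a_n,\wt a_n)$. Let $\varepsilon_n=1$ if $a_n\leq\wt a_n$, and $\varepsilon_n=-1$ otherwise. On $[c_n,c_{n+1})$ one of the two sums defining $g$ has $n$ terms and the other has at most $n$. So $\varepsilon_ng\geq0$ there. Also $g=0$ to the left of $c_1$. By symmetry we may assume that $\varepsilon_1=1$.

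For $n\geq2$ let $x_n=c_n$ if $\varepsilon_n=(-1)^{n-1}$, and $x_n=c_{n+1}$ otherwise. Set
\[
 P(z):=\prod_{n\geq2}\Big(1-\frac z{x_n}\Big).
\]
For $n\geq2$, the number of zeros of $P$ in $(0,c_n]$, with multiplicity, is $n-1$ if $x_n=c_n$ and $n-2$ otherwise. Hence $P$ has the sign $\varepsilon_n$ on $(c_n,c_{n+1})$ for every $n$, and $Pg\geq0$ almost everywhere.

\step3
We estimate $Q:=P\Psi$. We have $x_n\geq c_n$, and $\prod a_n/c_n$ converges. So
\[
 0<P(-\tau^2)\leq C\prod_{n\geq2}\Big(1+\frac{\tau^2}{a_n}\Big)\leq C'\tau^{-2}|\Delta(-\tau^2)| .
\]
With (\ref{Dbound}) and (\ref{Psineg}) this gives $Q(-\tau^2)=o(\tau^{j_\beta-j_\alpha-2})$. Since $j_\beta\leq j_\alpha$,
\begin{equation}\label{Qsmall}
 Q(-x)=o(1/x),\qquad x\to+\infty .
\end{equation}

Now let $|z|=R_l$ with $l$ large. By (\ref{asy}) we have $|x_n-a_n|\leq Cn$ and $|a_n-z|\geq c(n+l)(1+|n-l|)$. Therefore
\[
 \Big|\frac{1-z/x_n}{1-z/a_n}-1\Big|=\frac{|z|\,|x_n-a_n|}{x_n|a_n-z|}\leq\frac{Cl^2}{n(n+l)(1+|n-l|)} .
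\]
The sum of the right side over $n$ is $O(\log l)$. So $|P(z)|\leq l^C|\Delta(z)|$. By (\ref{Dbound}) and (\ref{Psicirc}), there is $N\in\N$ such that $|Q(z)|\leq R_l^{N-1}$ on $|z|=R_l$ for all large $l$.

\step4
The function
\[
 Q(z)-\int_0^{R_l}\frac{P(t)g(t)}{t-z}\,dt
\]
extends analytically to the closed disc $|z|\leq R_l$, because $(P(z)-P(t))/(t-z)$ is entire in $z$. We apply Cauchy's formula for its $N$th derivative. The subtracted integral is analytic on and outside the circle and vanishes at infinity, so it contributes nothing to the contour integral. For fixed $x>0$ we obtain
\[
 Q^{(N)}(-x)=N!\int_0^{R_l}\frac{P(t)g(t)}{(t+x)^{N+1}}\,dt+O(1/R_l).
\]
Suppose that $g$ does not vanish almost everywhere. Since $Pg\geq0$, letting $l\to\infty$ gives $Q^{(N)}(-x)\geq cx^{-N-1}$ for all $x\geq1$, with $c>0$. By the mean value theorem for finite differences, there is $\xi\in[x,(N+1)x]$ such that
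\[
 \sum_{i=0}^N(-1)^i\binom NiQ\big(-(i+1)x\big)=x^NQ^{(N)}(-\xi)\geq\frac{c}{(N+1)^{N+1}}\cdot\frac1x .
\]
The left side is $o(1/x)$ by (\ref{Qsmall}). This contradiction shows that $g=0$.
\end{proof}

\appendix
\section{Facts from function theory}

A Herglotz function is an analytic map $M$ of the upper half-plane $\C_+$ into itself. We extend it to $\C_-$ by $M(\bar z)=\overline{M(z)}$. It has a unique representation
\[
 M(z)=a+bz+\int_\R\Big(\frac1{t-z}-\frac t{1+t^2}\Big)d\mu(t),
\]
where $a\in\R$, $b\geq0$, and $\mu$ is a positive measure with $\int(1+t^2)^{-1}d\mu<\infty$. We call $bz$ the linear term and $\mu$ the measure of $M$. The function $-1/M$ is again a Herglotz function.

By the Stieltjes inversion formula, a complex measure whose Cauchy transform vanishes off $\R$ is zero. Consequently the functions $r_z$, $z\notin\R$, span a dense subspace of $C_0(\R)$, and also of $L^2(\mu)$ for every $\mu$ as above.

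If $G$ is analytic in $\C_+$ and $\Im G'>0$, then $G$ is univalent. This is the Noshiro-Warschawski criterion. It holds because each difference quotient of $G$ is an average of $G'$ over a segment. For a univalent $G$, the boundary of $G(\C_+)$ in $\C$ consists exactly of the finite limits of $G$ along sequences that tend to points of $\R\cup\{\infty\}$.

By Lindel\"of's maximum principle, a harmonic function in $\C_+$ is nonnegative if it is bounded below and has nonnegative lower limits at all but finitely many boundary points. In Lemma \ref{LP} this is applied to $\Im G-n\pi\omega$, where $\omega(z)=1-\pi^{-1}\arg(z-x_{n+1})$ is the harmonic measure of $(x_{n+1},\infty)$.

\end{document}
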